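\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ot}{\Omega_T}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\po}{\partial\Omega}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ioT}{\int_{\Omega_T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ua}{u_\alpha}
\newcommand{\va}{v_\alpha}
\newcommand{\wa}{w_\alpha}

\title[The shadow limit of the SKT model]{Validity and breakdown of the shadow limit for the time-dependent Shigesada--Kawasaki--Teramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cross-diffusion; shadow system; initial layer; blow-up; defect measure}

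\begin{document}

\begin{abstract}
We let one cross-diffusion coefficient $\alpha$ tend to infinity in the time-dependent Shigesada--Kawasaki--Teramoto model. The expected limit is the evolutionary form of the Lou--Ni shadow system. We prove that solutions converge to it at the rate $1/\alpha$, after an initial layer, on its whole interval of existence, with no smallness or boundedness assumption. This interval is $[0,\infty)$ in dimensions one and two, and it can be finite in every higher dimension. For the triangular model we also pass to the limit for all times and in every dimension. The limit solves the shadow system up to a loss of mass, which can occur only when the second species vanishes somewhere. From dimension three on, this loss can remove nearly the whole first population in an instant.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the competition system
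\begin{align}
\pt u-\Delta\left[(d_1+\alpha v)u\right]&=u(a_1-b_1u-c_1v)\equiv f(u,v)&&\text{in }\ot\equiv\Omega\times(0,T),\label{eu}\\
\pt v-\Delta\left[(d_2+\beta u)v\right]&=v(a_2-b_2u-c_2v)\equiv g(u,v)&&\text{in }\ot,\label{ev}\\
\pn u=\pn v&=0&&\text{on }\po\times(0,T),\label{eb}\\
(u,v)|_{t=0}&=(u_0,v_0)&&\text{on }\Omega,\label{ei}
\end{align}
where $\Omega\subset\mathbb R^N$ is a bounded domain with outer normal $\mathbf n$. Shigesada, Kawasaki and Teramoto \cite{SKT} introduced it to explain the spatial segregation of two species with densities $u$ and $v$. The constants $d_i$ are diffusion rates, $a_i$ are growth rates, and $b_i,c_i$ measure competition. The cross-diffusion coefficients $\alpha,\beta\ge0$ express the tendency of each species to avoid the other. The model is called triangular if $\beta=0$.

Local classical solutions are due to Amann \cite{A}. In the triangular case they are global for $N=2$ \cite{LNW}, and global weak solutions exist for all $N$ \cite{DT}. For recent work on global classical solutions, which we shall not need, see \cite{BDD,Pre}.

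Much of what is known about pattern formation in this model comes from the limit $\alpha\to\infty$. Lou and Ni \cite{LN} proved that, for $N\le3$ and small $\beta$, steady states are bounded independently of $\alpha$, and they derived two limiting systems. In the first one the product $uv$ is constant. (The second describes states with $v=O(1/\alpha)$.) Its solutions were analyzed in \cite{LNY1}, and their stability is studied through a time-dependent version, the shadow system below; see \cite{LNY2,NWX}. A different limit, with $\alpha$ and $\beta$ of the same order, was obtained formally in \cite{Ka} and justified for steady states in \cite{Ku}. As Kuto and Wu \cite{KW} point out, the time-dependent shadow systems are derived under additional boundedness assumptions on the solutions. To our knowledge it has remained open whether these assumptions hold, whether solutions of \eqref{eu}--\eqref{ei} converge, and whether the shadow system is globally solvable.

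Our aim is to answer these questions for the first Lou--Ni limit. To find the limit formally, divide \eqref{eu} by $\alpha$. This suggests that $\Delta(uv)\to0$, so that $uv$ tends to a function $\tau(t)$. The only part of \eqref{eu} that survives is its integral over $\Omega$. We are led to the \emph{shadow system}
\begin{align}
\pt v-d_2\Delta v&=v(a_2-c_2v)-b_2\tau(t),\qquad \pn v=0,\qquad v(\cdot,0)=v_0,\label{sv}\\
\frac{d}{dt}\io u\,dx&=\io f(u,v)\,dx,\qquad u=\frac{\tau}{v},\qquad \io u(x,0)\,dx=\io u_0\,dx.\label{su}
\end{align}
There are two difficulties. The product $u_0v_0$ is in general not constant, so the data are incompatible with the limit and an initial layer forms. More seriously, the sink $-b_2\tau$ in \eqref{sv} does not vanish with $v$. It may therefore drive $v$ to zero, and there the fast diffusion in \eqref{eu} degenerates. The estimate that carries us past such times, when $\beta=0$, is
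\[
uv\le K-\pt P,\qquad 0\le P\le C\alpha^{-\frac{2}{N+2}},
\]
where $P$ is a Newtonian potential of $u/\alpha$ and $K,C$ do not depend on $\alpha$.

We use the following hypotheses throughout.
\begin{enumerate}
\item[(H1)] $\po$ is smooth, and $a_i,b_i,c_i,d_i$ are positive constants.
\item[(H2)] $u_0,v_0\in C^3(\ob)$, $\pn u_0=\pn v_0=0$, $u_0\ge0$, $u_0\not\equiv0$, and $v_0>0$ on $\ob$.
\end{enumerate}
We write $\bar\phi$ for the mean of $\phi$ over $\Omega$, and $W^{2,1}_p$ for the usual parabolic Sobolev space. A classical solution of \eqref{sv}--\eqref{su} is a pair $v\in C^{2,1}$, $\tau\in C^1$ of positive functions. Two weaker notions are also needed.

\begin{defn}\label{def}
\textup{(a)} Let $\beta=0$. A nonnegative pair $(u,v)$ is a global weak solution of \eqref{eu}--\eqref{ei} if, for every $T$, we have $u\in L^2(\ot)$, $v\in L^\infty(\ot)$ and
\begin{align*}
-\ioT u\left[\pt\xi+(d_1+\alpha v)\Delta\xi\right]dxdt&=\ioT f(u,v)\xi\,dxdt+\io u_0\xi(x,0)\,dx,\\
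-\ioT v\left[\pt\xi+d_2\Delta\xi\right]dxdt&=\ioT g(u,v)\xi\,dxdt+\io v_0\xi(x,0)\,dx
\end{align*}
for all smooth $\xi$ with $\pn\xi=0$ and $\xi(\cdot,T)=0$.

\textup{(b)} A triple $(v,\tau,\nu)$ is a relaxed solution of the shadow system on $[0,T_0)$ if:
\begin{enumerate}
\item[\textup{(D1)}] for each $T<T_0$ we have $0\le\tau\in L^\infty(0,T)$, $v\in W^{2,1}_2(\ot)\cap L^\infty(\ot)$, $v>0$ a.e., $u\equiv\tau/v\in L^2(\ot)$, and \eqref{sv} holds;
\item[\textup{(D2)}] $\nu$ is a nonnegative Radon measure on $[0,T_0)$ and, for a.e. $t$,
\begin{equation}\label{mass}
\io u(x,t)\,dx=m(t)\equiv\io u_0\,dx+\int_0^t\!\!\io f(u,v)\,dxdt'-\nu([0,t]);
\end{equation}
\item[\textup{(D3)}] $\nu$ is concentrated on $Z\equiv\{t:\min_{\ob}v(\cdot,t)=0\}$.
\end{enumerate}
\end{defn}

By Lemma \ref{reg} below, (D1) makes $v$ continuous, so $Z$ is well defined and closed. A relaxed solution with $\nu=0$ is simply a weak solution of \eqref{sv}--\eqref{su}. Global weak solutions in the sense of (a) exist for all $\alpha$ and $N$ under (H1)--(H2), by \cite[Theorem 2]{DT}.

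\begin{thm}\label{th1}
Assume \textup{(H1)--(H2)}. The shadow system has a unique classical solution $(v^*,\tau^*)$ on a maximal interval $[0,T_*)$. Put $u^*=\tau^*/v^*$.
\begin{enumerate}
\item[\textup{(i)}] If $N\le2$, then $T_*=\infty$.
\item[\textup{(ii)}] A relaxed solution equals $(v^*,\tau^*,0)$ before $T_*$. If $N\le4$, its set $Z$ has measure zero.
\item[\textup{(iii)}] Let $N\ge3$ and $\vartheta\in(0,1)$. For every domain and all coefficients as in \textup{(H1)}, there are smooth positive data satisfying \textup{(H2)} for which $T_*<\infty$,
\[
\frac{1}{C(T_*-t)}\le\|u^*(t)\|_\infty\le\frac{C}{T_*-t},\qquad m_*\equiv\lim_{t\uparrow T_*}\io u^*dx>0,
\]
and every relaxed solution defined beyond $T_*$ satisfies $\nu(\{T_*\})\ge(1-\vartheta)m_*$. In particular, the shadow system has no weak solution beyond $T_*$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th2}
Assume \textup{(H1)--(H2)}, and let $N\ge1$ and $T<T_*$. There are $\delta_0,\lambda,C>0$ with the following property. If $\beta\ge0$ and $\delta\equiv(1+\beta)/\alpha\le\delta_0$, then the classical solution $(\ua,\va)$ of \eqref{eu}--\eqref{ei} exists on $[0,T]$, and for $0\le t\le T$,
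\begin{equation}\label{rate}
\|\va(t)-v^*(t)\|_\infty\le C\delta,\qquad \|\ua(t)-u^*(t)\|_\infty\le C\left(\delta+e^{-\lambda\alpha t}\right).
\end{equation}
\end{thm}

\begin{thm}\label{th3}
Assume \textup{(H1)--(H2)}, and let $N\ge1$ and $\beta=0$. Let $(\ua,\va)$ be any global weak solutions of \eqref{eu}--\eqref{ei}. Every sequence $\alpha\to\infty$ has a subsequence for which there is a relaxed solution $(v,\tau,\nu)$ on $[0,\infty)$ such that, for all $T$,
\begin{gather}
\va\to v\ \text{ in }W^{2,1}_2(\ot),\qquad \ua\va\to\tau\ \text{ in }L^2(\ot),\qquad \ua\to u=\tau/v\ \text{ in }L^q(\ot),\ q<2,\label{conv}\\
b_1\|\ua(t)-u(t)\|_2^2\,dt\rightharpoonup\nu\quad\text{as Radon measures on }[0,\infty).\label{defect}
\end{gather}
\end{thm}

Thus the shadow approximation holds on every bounded time interval, for all data satisfying (H2), if and only if $N\le2$. For the data of Theorem \ref{th1}(iii), the estimate \eqref{rate} shows that $\ua$ is not bounded uniformly in $\alpha$ before $T_*$. In dimension three this is in contrast with the bound of \cite{LN} for steady states. For the same data and $\beta=0$, Theorem \ref{th3} shows that the total population of the first species drops at time $T_*$, in the limit, to at most the fraction $\vartheta$ of its value. The individuals gather in a tiny region that is almost free of the competitor, and die there of overcrowding. Blow-up of a shadow system, for a quite different model, was found by Li and Ni \cite{LiNi}.

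For fixed $\beta$ the rate $1/\alpha$ is in general the best possible. Indeed, $\alpha\Delta(\ua\va)$ tends to $\pt u^*-d_1\Delta u^*-f(u^*,v^*)$ in distributions, and an error $o(1/\alpha)$ on a time interval would force this expression to vanish there. We should also say what is not proved. Beyond $T_*$ we treat only $\beta=0$, and we do not know whether the relaxed solution selected by the limit is independent of the subsequence.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, in that order. Constants denoted by $C$ may depend on the data and on $T$, but never on $\alpha$ or $\beta$.

\section{The shadow system and proof of Theorem \ref{th1}}

We first collect some standard facts; see \cite[Chapters II and IV]{LSU}, \cite{La} and \cite{Tr}. The Neumann heat semigroup is denoted by $e^{t\Delta}$.

\begin{lem}\label{std}
\textup{(a)} $e^{t\Delta}$ preserves order, is a contraction on each $L^q(\Omega)$, and satisfies
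\[
\|e^{t\Delta}\phi\|_r\le C\big(1+t^{-\frac N2(\frac1q-\frac1r)}\big)\|\phi\|_q,\qquad 1\le q\le r\le\infty.
\]
\textup{(b)} Let $d>0$, $1<q<\infty$, $t\le T$, and let $\pt\phi-d\Delta\phi=\rho$ in $\Omega_t$ with $\pn\phi=0$. Then
\[
\|\phi\|_{W^{2,1}_q(\Omega_t)}\le C(T)\big(\|\rho\|_{L^q(\Omega_t)}+\|\phi(0)\|_{W^{2,q}}\big).
\]
If $\phi(0)=0$, then $\|\Delta\phi\|_{L^q(\Omega_t)}\le C\|\rho\|_{L^q(\Omega_t)}$ with $C$ independent of $T$.

\textup{(c)} Let $p>N+2$ and $t\le T$. The supremum of $|\phi|+|\nabla\phi|$ over $\Omega_t$, and the $\frac12$-H\"older seminorm of $\phi$ in time, are at most $C(T)(\|\phi\|_{W^{2,1}_p(\Omega_t)}+\|\phi(0)\|_{C^3})$.

\textup{(d)} If $N\le2$ and $q<\infty$, then $\io e^{q|\phi|}dx$ is bounded on bounded subsets of $W^{1,2}(\Omega)$.
\end{lem}

Since $\tau$ does not depend on $x$, solutions of \eqref{sv} are more regular in space than one might expect.

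\begin{lem}\label{reg}
Let $t_1\le T$ and $\tau\in L^\infty(0,t_1)$, and let $v$ be a bounded strong solution of \eqref{sv} in $\Omega_{t_1}$. Then $v\in C([0,t_1];C^2(\ob))$ and
\[
|\pt v|\le C,\qquad\|v(t)-v(t')\|_{C^2}\le C|t-t'|^{1/4}.
\]
Here $C$ depends only on $T$, on the quantities in \textup{(H1)}, and on bounds for $\|v_0\|_{C^3}$, $\|v\|_\infty$ and $\|\tau\|_\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{std}(b) and (c), $v$ is bounded in $C^{1/2,1/4}$. The function $y=v+b_2\int_0^t\tau\,dt'$ solves $\pt y-d_2\Delta y=v(a_2-c_2v)$ with $\pn y=0$ and $y(0)=v_0$. The Schauder estimate bounds $y$ in $C^{2+1/2,1+1/4}$, and the claim follows.
\end{proof}

Set
\[
V=\max\{\|v_0\|_\infty,a_2/c_2\},\qquad m_1=\max\{\|u_0\|_1,a_1|\Omega|/b_1\},\qquad I(\phi)=\io\frac{dx}{\phi}.
\]

\begin{lem}\label{loc}
There is a unique maximal classical solution. With $m=\io u^*dx$, it satisfies
\begin{equation}\label{apr}
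v^*\le V,\qquad 0<m\le m_1,\qquad \tau^*\le \frac{Vm_1}{|\Omega|},\qquad b_1\int_0^t\!\!\io (u^*)^2dxdt'\le m_1(1+a_1t).
\end{equation}
If $T_*<\infty$, then $\min v^*(\cdot,t)\to0$ as $t\uparrow T_*$.
\end{lem}

\begin{proof}
In the unknowns $(v,m)$ the system reads
\begin{equation}\label{vm}
\pt v-d_2\Delta v=g(u,v),\qquad m'=\io f(u,v)\,dx,\qquad u=\frac{m}{I(v)\,v}.
\end{equation}
The right-hand sides are locally Lipschitz on $\{v\in C(\ob):v>0\}\times\mathbb R$. The contraction principle gives a unique maximal mild solution, which can be continued as long as $v$, $1/v$ and $m$ stay bounded. It is classical by Lemma \ref{reg}. Since $m'/m$ is locally bounded, $m$ stays positive. The maximum principle gives $v^*\le V$. Next,
\[
m'\le a_1m-b_1\|u^*\|_2^2\le a_1m-b_1m^2/|\Omega|,
\]
which yields the second and the last bound in \eqref{apr}. The third follows from $\tau^*=m/I(v^*)$. If $T_*<\infty$, then $v^*$ extends continuously to $t=T_*$ by Lemma \ref{reg}, and its minimum there must be zero.
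\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Suppose that $T_*<\infty$. Let $\phi$ solve $\pt\phi-d_2\Delta\phi=b_2u^*$ with $\pn\phi=0$ and $\phi(0)=0$. Testing with $\pt\phi$ and using \eqref{apr}, we find that $\phi(t)$ is bounded in $W^{1,2}(\Omega)$ for $t<T_*$. On the other hand,
\[
(\pt-d_2\Delta)(-\ln v^*)=-d_2|\nabla\ln v^*|^2-a_2+c_2v^*+b_2u^*\le c_2V+b_2u^*,
\]
so $1/v^*\le Ce^{\phi}$. By Lemma \ref{std}(d), $u^*=\tau^*/v^*$ is bounded in $L^\infty(0,T_*;L^q(\Omega))$ for every finite $q$. Hence $\phi$ is bounded, and so is $1/v^*$. This contradicts Lemma \ref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Before the first point of $Z$ we have $v>0$ and $\nu=0$. There $(v,m)$ is a mild solution of \eqref{vm}, so it equals the classical one. As $v^*$ is positive before $T_*$, no point of $Z$ precedes $T_*$.

Now let $N\le4$ and $t\in Z$. The gradient of $v(\cdot,t)$ vanishes at a minimum point $x_t$; if $x_t\in\po$, this follows from the boundary condition. Thus $v(x,t)\le C|x-x_t|^2$, and $\io v^{-2}dx=\infty$. Since $u\in L^2$, we get $\tau(t)=m(t)=0$ for a.e. $t\in Z$. If $|Z|>0$, we can choose such a $t$ for which $v(\cdot,t)\not\equiv0$ and $Z$ contains a later time. By \eqref{mass}, $0\le m(t')\le a_1\int_t^{t'}m$ for $t'>t$, so $m$ and $\tau$ vanish after $t$. The strong maximum principle then makes $v$ positive at all later times, a contradiction.
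\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(iii)]
Fix $x_0\in\Omega$ and $\psi\in C^\infty(\ob)$ such that $\psi=|x-x_0|^2$ near $x_0$, $\psi>0$ on $\ob\setminus\{x_0\}$, and $\psi$ is constant near $\po$. For a small $\eta_0\in(0,1)$ let
\[
\mathcal N=\{\phi\in C^2(\ob):\ \phi\ge0,\ \|\phi-\psi\|_{C^2}<\eta_0\}.
\]
The elements of $\mathcal N$ are uniformly convex in a fixed ball around $x_0$, and bounded away from zero outside the concentric ball of half the radius. Hence each has a single minimum point $x_\phi\in\Omega$, and
\begin{equation}\label{nd}
\phi(x)\ge\min\phi+C^{-1}|x-x_\phi|^2,\qquad \Delta\phi(x_\phi)\le2N+1,\qquad \min\phi\le1.
\end{equation}
Because $N\ge3$, the function $|x|^{-5/2}$ is locally integrable. So $1/\phi$ is bounded in $L^{5/4}(\Omega)$ for $\phi\in\mathcal N$, and $I$ is continuous on $\mathcal N$ by Vitali's theorem. Moreover,
\begin{equation}\label{sq}
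\io\phi^{-2}dx\le C(\min\phi)^{-3/4}\io|x-x_\phi|^{-5/2}dx\le C(\min\phi)^{-3/4}.
\end{equation}

Choose a constant $A$ so large that $\tau_0\equiv A|\Omega|/I(\psi)$ satisfies
\begin{equation}\label{big}
\vartheta b_2\tau_0\ge2\left[(2N+1)d_2+a_2+1\right].
\end{equation}
We take $u_0=A$ and $v_0=\psi+\eta$. Below, $o(1)$ refers to $\eta\to0$ with $A$ fixed, and is uniform in $t<t_1\equiv\min\{T_*,\eta\}$. The bounds \eqref{apr} are uniform in $\eta\le1$. By Lemma \ref{reg}, $\|v^*(t)-\psi\|_{C^2}=o(1)$. Therefore $v^*(t)\in\mathcal N$ for small $\eta$, and $I(v^*(t))=I(\psi)+o(1)$. In particular $\tau^*(0)=\tau_0+o(1)$.

Let $t_2\in(0,t_1]$ be the largest time such that $\tau^*\ge\tau_0/2$ on $[0,t_2)$. The function $\mu(t)=\min v^*(\cdot,t)$ is Lipschitz. Evaluating \eqref{sv} at the minimum point and using \eqref{nd} and \eqref{big}, we get
\[
\mu'\le(2N+1)d_2+a_2-b_2\tau_0/2\le-1\quad\text{a.e. on }(0,t_2).
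\]
Thus $t_2-t\le\mu(t)\le\eta-t$. By \eqref{sq}, $|m'|\le C(1+\mu^{-3/4})$, whence $\int_0^{t_2}|m'|\,dt\le C\eta^{1/4}$. It follows that $m=A|\Omega|+o(1)$ and $\tau^*=\tau_0+o(1)$ on $[0,t_2)$. So $t_2=t_1$ if $\eta$ is small, and we fix such an $\eta$. The inequality $\mu\le\eta-t$ now forces $T_*\le\eta$. Since $\mu$ is Lipschitz and $\mu(T_*)=0$, we have $T_*-t\le\mu(t)\le C(T_*-t)$. This gives the stated bounds for $\|u^*\|_\infty=\tau^*/\mu$. The limit $m_*$ exists because $m'$ is integrable, and
\[
m_*\ge I_*\tau_0/2,\qquad I_*\equiv I(v^*(T_*)).
\]

Finally, let $(v,\tau,\nu)$ be a relaxed solution defined beyond $T_*$. By (ii), $v(T_*)=v^*(T_*)$, and this function vanishes at some point $x_*$. By Lemma \ref{reg}, $v(t)\in\mathcal N$ for $t$ near $T_*$. The function $m$ in \eqref{mass} is right-continuous, and $\tau=m/I(v)$ a.e. Integrating \eqref{sv} in time at $x_*$, we obtain
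\[
0\le\lim_{h\downarrow0}\frac{v(x_*,T_*+h)}{h}=d_2\Delta v(x_*,T_*)-b_2\frac{m(T_*)}{I_*}.
\]
By \eqref{nd} and \eqref{big}, $m(T_*)\le\vartheta I_*\tau_0/2\le\vartheta m_*$. Since $\nu(\{T_*\})=m_*-m(T_*)$, the proof is finished.
\end{proof}

\section{The initial layer and proof of Theorem \ref{th2}}

Fix $p>N+2$. We begin with a linear estimate whose constants do not depend on the length of the time interval.

\begin{lem}\label{fast}
Let $L>0$, and let $\kappa$ satisfy
\[
\Lambda^{-1}\le\kappa\le\Lambda,\qquad|\kappa(x,\sigma)-\kappa(x',\sigma')|\le\Lambda\big(|x-x'|+|\sigma-\sigma'|^{1/2}\big)\quad\text{on }\Omega_L.
\]
Suppose that $\phi\in W^{2,1}_p(\Omega_L)$ solves $\partial_\sigma\phi=\kappa\Delta\phi+\rho$, $\pn\phi=0$, $\phi(0)=\phi_0\in W^{2,p}(\Omega)$. Extend $\rho$ by zero, and let $\rho_j=\|\rho\|_{L^p(\Omega\times(j,j+1))}$. Then
\begin{align}
\|\phi(\sigma)-\bar\phi(\sigma)\|_{C^1}&\le C\Big(e^{-\lambda\sigma}\|\phi_0\|_{W^{2,p}}+\sup_j\rho_j\Big),\label{f1}\\
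\|\Delta\phi\|_{L^p(\Omega_L)}&\le C\left(\|\phi_0\|_{W^{2,p}}+\|\rho\|_{L^p(\Omega_L)}\right),\label{f2}
\end{align}
where $C,\lambda>0$ depend only on $\Omega$, $p$ and $\Lambda$.
\end{lem}

\begin{proof}
Extending $\kappa$ as a constant in time, we may assume that $L=\infty$. Multiplication by $-\Delta\phi$ gives
\[
\frac{d}{d\sigma}\|\nabla\phi\|_2^2+\Lambda^{-1}\|\Delta\phi\|_2^2\le\Lambda\|\rho\|_2^2.
\]
We have $\|\Delta\phi\|_2^2\ge\lambda_1\|\nabla\phi\|_2^2$, where $\lambda_1$ is the first positive Neumann eigenvalue. Put $\lambda=\lambda_1/(2\Lambda)$ and
\[
X_j=e^{-\lambda j}\|\phi_0\|_{W^{2,p}}+\sum_{i=0}^je^{-\lambda(j-i)}\rho_i.
\]
Let $j\ge1$. By Gronwall's inequality and the equation, the $L^2$ norms of $\nabla\phi$, $\Delta\phi$ and $\partial_\sigma\phi$ over $\Omega\times(j-1,j+1)$ are at most $CX_j$. By Poincar\'e's inequality, the same holds for $\phi-\phi_j$, where $\phi_j$ is the mean of $\phi$ over this cylinder. The $L^p$ estimate for equations with uniformly continuous coefficients, localized in time \cite[Chapter IV, \S\S9--10]{LSU}, yields
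\[
\|\phi-\phi_j\|_{W^{2,1}_p(\Omega\times(j,j+1))}\le C\left(\rho_{j-1}+\rho_j+\|\phi-\phi_j\|_{L^2(\Omega\times(j-1,j+1))}\right)\le CX_j.
\]
On $(0,1)$ the global $L^p$ estimate bounds $\phi$ itself by $CX_0$. Now \eqref{f1} follows from the Sobolev embedding, and \eqref{f2} from Young's inequality for the sum defining $X_j$.
\end{proof}

By the theory of Amann \cite{A} and maximal $L^p$ regularity \cite[Chapters 5--6]{PS}, problem \eqref{eu}--\eqref{ei} has a unique nonnegative classical solution $(u,v)$ on a maximal interval $[0,T_{\max})$. It belongs to $W^{2,1}_p(\Omega_t)$ for $t<T_{\max}$, and $T_{\max}$ can be finite only if its $W^{1,p}(\Omega)$ norm is unbounded. As in Lemma \ref{loc}, $\io u\,dx\le m_1$.

Let $\ve=1/\alpha$ and $k=\beta/\alpha$, so that $\delta=\ve+k$. We assume $\delta\le1$. We introduce a slow and a fast unknown,
\[
z=v-ku,\qquad w=(v+\ve d_1)u=(z+\ve d_1+ku)u,
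\]
and put $s=z+\ve d_1+2ku$. Subtracting $k$ times \eqref{eu} from \eqref{ev} removes the cross-diffusion terms. Also, $\pt u=\ve^{-1}\Delta w+f$ and $\pt w=s\,\pt u+u\,\pt z$. Hence, with $\sigma=t/\ve$,
\begin{align}
\pt z-d_2\Delta z&=g+k(d_2-d_1)\Delta u-kf,\label{ez}\\
\partial_\sigma w&=z\Delta w+\rho,\qquad \rho=(s-z)\Delta w+\ve(u\,\pt z+sf).\label{ew}
\end{align}
Set $\zeta=z-v^*$ and $v_-=\min_{\ob\times[0,T]}v^*>0$. Let $M>\|u_0\|_\infty$ be a number to be chosen. We consider times $t_1\le T$, $t_1<T_{\max}$, such that
\begin{equation}\label{boot}
u\le M\ \text{ and }\ z\ge v_-/2\ \text{ in }\Omega_{t_1},\qquad E\equiv\|\zeta\|_{W^{2,1}_p(\Omega_{t_1})}\le1.
\end{equation}
In the next two lemmas, $C$ may depend on $M$, while $C_0$, $M_0$ and $\lambda$ do not. None of them depends on $t_1$.

\begin{lem}\label{lw}
If \eqref{boot} holds and $\delta$ is small enough, depending on $M$, then for $t\le t_1$,
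\begin{gather}
\omega(t)\equiv\|w(t)-\bar w(t)\|_{C^1}\le C_0e^{-\lambda t/\ve}+C\big(\delta+\ve^{1-1/p}E\big),\label{om}\\
u\le M_0,\qquad \|\nabla u\|_{L^\infty(\Omega_{t_1})}+\|\Delta u\|_{L^p(\Omega_{t_1})}\le C.\label{ub}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{boot} and Lemma \ref{std}(c), the function $\kappa(x,\sigma)=z(x,\ve\sigma)$ satisfies the hypotheses of Lemma \ref{fast} with $L=t_1/\ve$ and with $\Lambda$ independent of $M$. We have $0\le s-z\le C\delta$. In the variables $(x,\sigma)$, therefore,
\[
\|\rho\|_{L^p(\Omega_L)}\le C\delta\|\Delta w\|_{L^p(\Omega_L)}+C\ve^{1-1/p}.
\]
For small $\delta$ the first term can be absorbed in \eqref{f2}, and we obtain $\|\Delta w\|_{L^p(\Omega_L)}\le C$. Next write $\pt z=\pt v^*+\pt\zeta$. Since $\pt v^*$ is bounded, on each unit interval in $\sigma$ we have
\[
\rho_j\le C\delta+C\ve^{1-1/p}E.
\]
Now \eqref{om} follows from \eqref{f1}.

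For small $\delta$, \eqref{om} gives $\omega\le C_0+1$, and we also have $\bar w\le(\|z\|_\infty+1)m_1/|\Omega|$. So $w$, and with it $u\le2w/v_-$, is bounded independently of $M$. The other bounds in \eqref{ub} follow from $s\ge v_-/2$ and the identities
\[
s\nabla u=\nabla w-u\nabla z,\qquad s\Delta u=\Delta w-u\Delta z-2\nabla u\cdot\nabla z-2k|\nabla u|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lz}
If \eqref{boot} holds and $\delta$ is small enough, depending on $M$, then $E\le C(\delta+\ve^{1/p})$, $\|\zeta\|_{L^\infty(\Omega_{t_1})}\le C\delta$, and \eqref{rate} holds on $[0,t_1]$.
\end{lem}

\begin{proof}
Let
\[
y(t)=\|\zeta(t)\|_\infty+\Big|\io(u-u^*)\,dx\Big|.
\]
Since $u=w/(v^*+\zeta+ku+\ve d_1)$, we have $|u-\bar w/v^*|\le C(\omega+\|\zeta\|_\infty+\delta)$. Integrating over $\Omega$ gives $|\bar w-\tau^*|I(v^*)\le C(y+\omega+\delta)$. Consequently,
\begin{equation}\label{diff}
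\|u-u^*\|_\infty\le C(y+\omega+\delta),\qquad\|v-v^*\|_\infty\le y+C\delta.
\end{equation}
By \eqref{ez} and \eqref{sv}, we can write $\zeta=\zeta_1+\zeta_2$, where both terms satisfy the Neumann condition and
\begin{align*}
\pt\zeta_1-d_2\Delta\zeta_1&=k(d_2-d_1)\Delta u-kf,&\zeta_1(0)&=-ku_0,\\
\pt\zeta_2-d_2\Delta\zeta_2&=g(u,v)-g(u^*,v^*),&\zeta_2(0)&=0.
\end{align*}
By \eqref{ub} and Lemma \ref{std}, $\zeta_1$ is $O(\delta)$ in $W^{2,1}_p$ and in $L^\infty$. We estimate $\zeta_2$ by the maximum principle, and we use $\frac{d}{dt}\io(u-u^*)\,dx=\io[f(u,v)-f(u^*,v^*)]\,dx$. Together with \eqref{diff}, this gives
\[
y(t)\le C\delta+C\int_0^t(y+\omega)\,dt'.
\]
The exponential in \eqref{om} contributes only $O(\ve)$ to the integral. By Gronwall's inequality,
\[
y\le C\big(\delta+\ve^{1-1/p}E\big).
\]
We insert this and \eqref{om} into \eqref{diff}, and apply Lemma \ref{std}(b) to $\zeta_2$. The result is
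\[
E\le C\big(\delta+\ve^{1/p}+\ve^{1-1/p}E\big).
\]
For small $\ve$ we conclude that $E\le C(\delta+\ve^{1/p})$, and hence that $\ve^{1-1/p}E\le C\delta$. Therefore $y\le C\delta$ and $\omega\le C(\delta+e^{-\lambda t/\ve})$. Now \eqref{diff} is \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $M=2\max\{M_0,\|u_0\|_\infty\}$. If $\delta$ is small, then \eqref{boot} holds for small $t_1$. By Lemmas \ref{lw} and \ref{lz}, whenever \eqref{boot} holds, its three inequalities are strict, provided that $\delta\le\delta_0$. By continuity, \eqref{boot} holds for all $t_1\le T$ with $t_1<T_{\max}$. Then $u$ and $v=z+ku$ stay bounded in $C^1(\ob)$, so $T_{\max}>T$. Lemma \ref{lz} with $t_1=T$ finishes the proof.
\end{proof}

\section{The limit for all times and proof of Theorem \ref{th3}}

In this section $\beta=0$ and $\ve=1/\alpha\le1$. We put
\[
\kappa_\alpha=\va+\ve d_1,\qquad \wa=\kappa_\alpha\ua,\qquad m_\alpha=\io\ua\,dx,\qquad f_\alpha=f(\ua,\va).
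\]
Note that $f_\alpha\le f_0\equiv a_1^2/(4b_1)$. The first equation becomes
\begin{equation}\label{eq}
\ve\,\pt\ua=\Delta\wa+\ve f_\alpha.
\end{equation}
Since $g(\ua,\va)\in L^2(\ot)$, the function $\va$ is the strong solution of a heat equation. Testing with $(\va-V)^+$ gives $\va\le V$. Taking $\xi=\xi(t)$ in the weak form of \eqref{eq}, we argue as in Lemma \ref{loc}. Thus
\begin{equation}\label{bas}
m_\alpha\le m_1,\qquad \bar w_\alpha\le \frac{(V+d_1)m_1}{|\Omega|},\qquad\|\ua\|_{L^2(\ot)}+\|m_\alpha'\|_{L^1(0,T)}+\|\va\|_{W^{2,1}_2(\ot)}\le C.
\end{equation}
Along a subsequence, and for every $T$, we have:
\begin{itemize}
\item $\ua\rightharpoonup u$ in $L^2(\ot)$;
\item $\va\to v$ weakly in $W^{2,1}_2(\ot)$, strongly in $C([0,T];L^2(\Omega))$, and a.e.;
\item $m_\alpha\to\io u\,dx$ in $L^1(0,T)$ and a.e.;
\item $\bar w_\alpha\to\tau$ weak$^*$ in $L^\infty(0,T)$.
\end{itemize}

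Define
\[
\G\phi=\int_0^\infty\left(e^{t\Delta}\phi-\bar\phi\right)dt+\gamma\bar\phi.
\]
The heat kernel is positive and converges to $1/|\Omega|$ uniformly and exponentially. So we can fix $\gamma$ so large that $\G$ preserves order. The operator $\G$ is symmetric and commutes with $e^{t\Delta}$. It satisfies $\G1=\gamma$, $-\Delta\G\phi=\phi-\bar\phi$ and $\pn\G\phi=0$, and it is bounded on every $L^q(\Omega)$. Let
\[
P=\ve\,\G\ua\ge0.
\]
Using test functions of the form $\G\xi$ in \eqref{eq}, we obtain
\begin{equation}\label{eP}
\pt P=\bar w_\alpha-\wa+\ve\,\G f_\alpha,\qquad P(0)=\ve\,\G u_0.
\end{equation}
In particular $P\in W^{1,1}(0,T;L^1(\Omega))\cap L^2(0,T;W^{2,2}(\Omega))$, which justifies the uses of Duhamel's formula below. Comparison arguments for such potentials go back to Fujie and Jiang \cite{FJ} in chemotaxis; see also \cite{BDD}. What matters here is that $P$ is uniformly small.

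\begin{lem}\label{lP}
There is a constant $K$, independent of $\alpha$, such that
\begin{equation}\label{key}
\wa\le K-\pt P,\qquad 0\le P\le C\ve^{\frac{2}{N+2}}.
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eP}, \eqref{bas} and $\G f_\alpha\le\gamma f_0$. Since $\wa\ge\ve d_1\ua\ge-d_1\Delta P$, it implies
\[
\pt P-d_1\Delta P\le K.
\]
Furthermore, $\|P(t)\|_1=\ve\gamma m_\alpha(t)\le C\ve$. Let $0<h\le1$. For $t\ge h$, Lemma \ref{std}(a) gives
\[
P(t)\le e^{d_1h\Delta}P(t-h)+Kh\le C\ve h^{-N/2}+Kh.
\]
For $t\le h$ we have $P(t)\le\|P(0)\|_\infty+Kh\le C\ve+Kh$. Now take $h=\ve^{2/(N+2)}$.
\end{proof}

Next we prove \eqref{conv}. The strong convergence comes from an energy relation whose time-derivative term disappears in the limit. Liu and Xu \cite{LX} used this device for the incompressible limit of a tissue growth model.

\begin{lem}\label{lstr}
We have $v>0$ a.e. and $u=\tau/v$. The pair $(v,\tau)$ satisfies \textup{(D1)}, and \eqref{conv} holds.
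\end{lem}

\begin{proof}
By \eqref{eP}, $\wa-\bar w_\alpha\to0$ in distributions. Since $\wa\rightharpoonup uv$, we get $uv=\tau$. For $\eta>0$, testing the equation for $\va$ with $1/(\va+\eta)$ gives
\[
\frac{d}{dt}\io\ln(\va+\eta)\,dx\ge-b_2m_1-c_2V|\Omega|.
\]
Let $\alpha\to\infty$ and then $\eta\to0$. It follows that $\ln v(t)\in L^1(\Omega)$ for each $t$, so $v>0$ a.e.

Denote the action of $e^{\eta\Delta}$ by a superscript $\eta$. Then $\ua^\eta\in W^{1,1}(0,T;L^\infty(\Omega))$ and $\ua^\eta\ge0$, and \eqref{eP} yields
\[
\frac\ve2\frac{d}{dt}\io\ua^\eta\,\G\ua^\eta\,dx=\io\ua^\eta\left(\bar w_\alpha-\wa^\eta+\ve\,\G f_\alpha^\eta\right)dx\le m_\alpha\bar w_\alpha-\io\ua^\eta\wa^\eta\,dx+C\ve.
\]
We integrate in time, discard the nonnegative term at $t=T$, and let $\eta\to0$. This gives
\[
\ioT\kappa_\alpha\ua^2\,dxdt\le\int_0^Tm_\alpha\bar w_\alpha\,dt+C\ve\ \longrightarrow\ \ioT u\tau\,dxdt=\ioT vu^2\,dxdt.
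\]
Hence the weak convergence $\sqrt{\kappa_\alpha}\,\ua\rightharpoonup\sqrt v\,u$ in $L^2(\ot)$ is strong. Since $\kappa_\alpha\to v$ boundedly and a.e., both $\wa$ and $\ua\va$ converge to $\tau$ in $L^2(\ot)$. By Lemma \ref{std}(b), $\va\to v$ in $W^{2,1}_2(\ot)$, and $v$ solves \eqref{sv}. Finally, $\ua=\wa/\kappa_\alpha\to u$ in measure, and thus in $L^q(\ot)$ for $q<2$.
\end{proof}

Passing to a further subsequence, we define $\nu$ by \eqref{defect}. Whenever $\nu(\{t\})=0$,
\[
\int_0^t\!\!\io f_\alpha\,dxdt'\to\int_0^t\!\!\io f(u,v)\,dxdt'-\nu([0,t]).
\]
So (D2) holds, and only (D3) remains. The obstacle is that we do not know whether $\va$ converges uniformly. Even where $v$ is positive, $\va$ might have small holes, in which $\ua$ can be of order $\alpha$. The next lemma says that such holes are smaller than any power of $\ve$.

\begin{lem}\label{hole}
Let $t_1\notin Z$. There are $h,\ell>0$ such that the sets
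\[
S_\alpha=\{(x,t):\ t\ge0,\ |t-t_1|\le h,\ \va(x,t)<\ell\}
\]
satisfy $|S_\alpha|=O(\ve^n)$ as $\alpha\to\infty$, for every $n$.
\end{lem}

\begin{proof}
Let $5\ell=\min v(\cdot,t_1)$ and $K'=c_2V^2+b_2K$. By \eqref{key},
\[
g(\ua,\va)\ge-K'+b_2\,\pt P.
\]
Put $t_0=t_1-2h$ if $t_1>0$, and $t_0=0$ if $t_1=0$. Choose $h$ so small that $t_0\ge0$, $3K'h\le\ell$ and $\min v(\cdot,t_0)\ge4\ell$. For $t\ge t_0$, Duhamel's formula gives
\[
\va(t)\ge e^{d_2(t-t_0)\Delta}\va(t_0)-K'(t-t_0)+b_2R(t),
\]
where
\begin{align*}
R(t)&=\int_{t_0}^te^{d_2(t-t')\Delta}\pt P(t')\,dt'\\
&=P(t)-e^{d_2(t-t_0)\Delta}P(t_0)+d_2\Delta\int_{t_0}^te^{d_2(t-t')\Delta}P(t')\,dt'.
\end{align*}
By Lemma \ref{std}(b) and \eqref{key}, for every $q\in(1,\infty)$,
\[
\|R\|_{L^q(\Omega\times(t_0,t_1+h))}\le C(q)\,\ve^{\frac2{N+2}}.
\]

Now let $t\ge0$ and $|t-t_1|\le h$. We claim that $e^{d_2(t-t_0)\Delta}\va(t_0)\ge3\ell$ for large $\alpha$, uniformly in $t$. This is clear if $t_1=0$. If $t_1>0$, it follows from Lemma \ref{std}(a), because $t-t_0\ge h$ and $\va(t_0)\to v(t_0)$ in $L^2(\Omega)$. Hence $\va\ge2\ell+b_2R$, and $|R|>\ell/b_2$ on $S_\alpha$. Chebyshev's inequality gives $|S_\alpha|\le C(q)\ve^{2q/(N+2)}$, and $q$ is arbitrary.
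\end{proof}

To exploit this we need the duality estimate of Pierre and Schmitt \cite{PSc} and its improvement by Ca\~nizo, Desvillettes and Fellner \cite{CDF}. We include the proof, since the constants must be independent of $\ve$. Equations and inequalities are understood as in Definition \ref{def}(a).

\begin{lem}\label{dual}
Let $Q=\Omega\times(t',t'')$, and let $\kappa$ be measurable with $0<\kappa_0\le\kappa\le A$.

\textup{(a)} For $\rho\in L^2(Q)$, the Neumann problem $\ve\,\pt U=\Delta(\kappa U+\rho)$, $U(t')=0$, has a solution with $\|U\|_{L^2(Q)}\le\|\rho\|_{L^2(Q)}/\kappa_0$. There are $q\in(2,2+4/N)$ and $C$, depending only on $\Omega$, $\kappa_0$ and $A$, such that $\|U\|_{L^q(Q)}\le C\|\rho\|_{L^q(Q)}$.

\textup{(b)} If $D\in L^2(Q)$ satisfies $\ve\,\pt D\le\Delta(\kappa D)$ and $D(t')=0$, then $D\le0$.
\end{lem}

\begin{proof}
(a) For $\kappa\equiv A$ the solution is $\mathcal T\rho=\Delta Y$, where $\ve\,\pt Y=A\Delta Y+\rho$, $\pn Y=0$ and $Y(t')=0$. Testing with $\Delta Y$ shows that $\mathcal T$ has norm at most $1/A$ on $L^2(Q)$. By Lemma \ref{std}(b), after a rescaling of time, its norm on $L^4(Q)$ is bounded independently of $\ve$ and $Q$. The general problem is the fixed point equation
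\[
U=\mathcal T\big((\kappa-A)U+\rho\big).
\]
The right-hand side is a contraction on $L^2(Q)$ with constant $1-\kappa_0/A$, which gives the first bound. By the Riesz--Thorin theorem it is also a contraction on $L^q(Q)$ for $q>2$ close to $2$. This gives the second.

(b) Let $0\le\psi\in C_c^\infty(Q)$. Choose smooth $\kappa_n$ with values in $[\kappa_0,A]$ such that $\kappa_n\to\kappa$ a.e. Solve
\[
\ve\,\pt\xi_n+\kappa_n\Delta\xi_n=-\psi,\qquad\pn\xi_n=0,\qquad\xi_n(t'')=0.
\]
Then $\xi_n\ge0$, and testing with $\Delta\xi_n$ gives $\|\Delta\xi_n\|_{L^2(Q)}\le\|\psi\|_{L^2(Q)}/\kappa_0$. Using $\xi_n$ as a test function for $D$, we find
\[
\int_QD\psi\,dxdt\le\int_QD(\kappa-\kappa_n)\Delta\xi_n\,dxdt\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
It remains to verify (D3). Let $t_1\notin Z$, and take $h,\ell$ from Lemma \ref{hole}. If $t_1=0$, put $t_\alpha=0$. Otherwise, use \eqref{bas} to choose $t_\alpha\in(t_1-h,t_1-h/2)$ such that $\|\ua(t_\alpha)\|_2\le C$ and \eqref{eq} holds from time $t_\alpha$ on with the initial value $\ua(t_\alpha)$. All norms below are taken over $Q=\Omega\times(t_\alpha,t_1+h)$.

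Let $A=V+d_1$ and $\tilde\kappa=\max\{\kappa_\alpha,\ell\}$. Let $q>2$ be the exponent of Lemma \ref{dual} for $\kappa_0=\ell$. Define
\[
U_0(t)=e^{A(t-t_\alpha)\Delta/\ve}\ua(t_\alpha)+f_0(t-t_\alpha).
\]
Since $q<2+4/N$, Lemma \ref{std}(a) gives $\|U_0\|_q\le C$. By Lemma \ref{dual}(a), there are $U_1$ and $U_2$, both with zero initial value, such that
\begin{align*}
\ve\,\pt U_1&=\Delta\left[\tilde\kappa U_1+(\tilde\kappa-A)U_0\right],\\
\ve\,\pt U_2&=\Delta\left[\kappa_\alpha U_2+(\kappa_\alpha-\tilde\kappa)(U_0+U_1)\right].
\end{align*}
The coefficient $\tilde\kappa$ is bounded below by $\ell$, so $\|U_1\|_q\le C$. The coefficient $\kappa_\alpha$ is bounded below only by $\ve d_1$. However, $|\kappa_\alpha-\tilde\kappa|\le\ell$, and this difference vanishes outside $S_\alpha$. By H\"older's inequality and Lemma \ref{hole},
\[
\|U_2\|_2\le\frac{\ell}{\ve d_1}\,\|U_0+U_1\|_q\,|S_\alpha|^{\frac12-\frac1q}\to0.
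\]
The sum $U=U_0+U_1+U_2$ solves $\ve\,\pt U=\Delta(\kappa_\alpha U)+\ve f_0$ with $U(t_\alpha)=\ua(t_\alpha)$. As $f_\alpha\le f_0$, Lemma \ref{dual}(b) applies to $D=\ua-U$ and gives
\[
0\le\ua\le(U_0+U_1)+U_2.
\]
The first term on the right is bounded in $L^q$ with $q>2$, and the second tends to zero in $L^2$. Therefore $\ua^2$ is uniformly integrable on $\Omega\times J$, where $J=[t_1-h/2,t_1+h]\cap[0,\infty)$. By \eqref{conv} and Vitali's theorem, $\ua\to u$ in $L^2(\Omega\times J)$. So $\nu$ vanishes in a neighborhood of $t_1$. This proves (D3), and with it Theorem \ref{th3}.
\end{proof}

\end{document}
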